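\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\vk}{\varkappa}
\newcommand{\f}{\varphi}
\newcommand{\pr}{\preccurlyeq}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\RL}{\mathrm{RL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PEnd}{\mathrm{PEnd}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Thy}{\operatorname{Th}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\LII}{\mathbf{L}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
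\newcommand{\fV}{\mathfrak{V}}

\begin{document}

\title[Classical groups and second order logic]
{Infinite-dimensional classical groups\\ and second order logic:\\
a short proof of Tolstykh's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector space of infinite dimension $\vk$ over a division ring
$D$ whose multiplicative group has as many conjugacy classes as elements.
Tolstykh proved that the first order theories of $\GL(V)$, $\PGL(V)$,
$\End(V)$ and the lattice of subspaces of $V$ are mutually interpretable with
the second order theory of $\str{\vk,D}$, where quantifiers range over
relations of power at most $\vk$. We give a short self-contained proof of
this theorem and of its semi-linear analogue. One commutation property singles
out the transvections in every characteristic, and transfinite heights with
respect to one endomorphism replace Shelah's interpretation of set theory in
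endomorphism semi-groups.
\end{abstract}

\maketitle

This paper concerns the information about the dimension and the scalars that
is carried by the first order theory of an infinite-dimensional linear group.

For a field $D$ of characteristic $0$ and finite $n\ge3$, Maltsev \cite{Ma}
showed that the theory of $\GL(n,D)$ carries exactly the number $n$ and the
first order theory of $D$. Felgner asked what happens in infinite dimension,
and Tolstykh \cite{To} gave the answer for division rings such that
\begin{equation}\tag{$*$}
\text{the group $D^*$ has $|D^*|$ conjugacy classes.}
\end{equation}
Let $V$ have infinite dimension $\vk$ over such a ring. The main theorem of
\cite{To} (Theorem 11.4 there) says that the first order theories of
\begin{itemize}
\item the groups $\GL(V)$ and $\PGL(V)$,
\item the endomorphism ring and semi-groups of $V$,
\item the lattice of subspaces of $V$,
\end{itemize}
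and several second order theories of $V$, are mutually interpretable with the
theory of $\str{\vk,D}$ in the logic that quantifies over relations of power
$\le\vk$. The exact statement is Theorem \ref{main} below.

The proof in \cite{To} has two hard steps. The first recovers the subspaces
from $\PGL(V)$. It is a long study of involutions, with separate arguments in
characteristic $2$. The second defines a basis of $V$. When $\vk>|D|$ it rests
on a deep lemma of Shelah \cite{Sh} on endomorphisms of free algebras. Bunina
and Mikhalev \cite{BM} later gave criteria of elementary equivalence for
modules over more general rings; for division rings these are stated without
$(*)$. They also use Shelah's results. For automorphism groups they assume
that $2$ is invertible, and they argue through ultrapowers and an isomorphism
theorem.

We prove the theorem as stated in \cite{To}, using only elementary linear
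algebra and one transfinite induction. The proof does not split into cases
according to the characteristic or the size of $\vk$. It has three parts.

In Sections \ref{s1} and \ref{s2} we recover the subspaces from the group.
The key is that a transvection $x$ can be recognized from the abelian
subgroups normalized by its centralizer. No involutions are needed.

Section \ref{s3} passes from subspaces to endomorphisms, vectors and scalars.

In Section \ref{s4} we interpret second order logic without defining a basis.
For a suitable endomorphism $p$, the relation `some endomorphism commuting
with $p$ sends $u$ to $v$' arranges the non-zero vectors of a subspace in
$\vk$ levels. These levels serve as the elements of $\vk$, and functions on
them are easy to code. This replaces Shelah's lemma.

Section \ref{s5} collects the results. It also derives the analogue for
$\GaL(V)$ and $\PGaL(V)$, which is Theorem 11.5 of \cite{To}.

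Several ingredients are borrowed. Producing transvections as double
commutators, and representing lines and hyperplanes by families of
transvections, are classical methods; see \cite{Di,OM}. The formulae of
Section \ref{s3} are von Neumann's \cite{vN}. The endomorphism $p$ is a linear
version of Walker's abelian groups $P_\beta$ \cite{Wa}, and comparing heights
by means of endomorphisms goes back to Kaplansky's full transitivity
\cite{Ka}. From \cite{To} we take the idea of separating lines from
hyperplanes by a shift, the use of non-conjugate eigenvalues, and the routine
codings of Section \ref{s5}. All of these are proved here. What appears to be
new is the criterion in Proposition \ref{transv} and the use of heights in
Section \ref{s4}.

\setcounter{section}{-1}
\section{Conventions and notation}\label{s0}

Throughout, $V$ is a left vector space of infinite dimension $\vk$ over a
division ring $D$. Condition $(*)$ is assumed only where it is mentioned. Maps
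are written on the left, and $[a,b]=aba^{-1}b^{-1}$. A \emph{line} is a
subspace of dimension one, a \emph{hyperplane} is a subspace of codimension
one, and a \emph{functional} is a linear map $V\to D$.

We write $\cP=\str{P(V);\subseteq}$ for the lattice of all subspaces, $\cE$
for the ring of endomorphisms, and $\End(V)$ for its multiplicative
semi-group. Factoring out the non-zero central scalars from $\End(V)$ gives
$\PEnd(V)$. The group $\GaL(V)$ consists of the semi-linear bijections of $V$.
Those which fix every line are the \emph{radiations} $x\mapsto\lambda x$; they
form a normal subgroup $\RL(V)\cong D^*$. The quotient $\PGaL(V)$ acts on
$P(V)$. The image of $\GL(V)$ in it is $\PGL(V)$, the quotient of $\GL(V)$ by
its centre.

The structure $\fV$ has two sorts, the additive group $V$ and the ring $D$,
linked by scalar multiplication. The structure $\str{\vk,D}$ consists of a
bare set of power $\vk$ and the ring $D$. The logics $\LII(\vk^+)$,
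$\Mon(\vk^+)$, $\Sub$ and $\End$ extend first order logic by quantifiers over,
respectively, relations of power $\le\vk$, sets of power $\le\vk$, subspaces
of $V$, and endomorphisms of $V$. Adding to $\LII(\vk^+)$ a quantifier over the
automorphisms of $D$ gives $\cL(\vk^+)$.

For two theories depending on $\vk$ and $D$, we write $T\ge T'$ if $T$
\emph{syntactically interprets} $T'$ uniformly. This means that there is a
translation $\chi\mapsto\chi^*$ of sentences, independent of $\vk$ and $D$,
such that $\chi\in T'$ if and only if $\chi^*\in T$. An interpretation of one
structure in another by fixed formulae gives such a translation. It may use
parameters, provided that it works for every tuple in a non-empty set defined
by a fixed formula: one quantifies over that set. All formulae below are
independent of $\vk$ and $D$.

\section{Transvections are definable}\label{s1}

In this section and the next, $G$ is $\PGL(V)$ or $\PGaL(V)$.

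Call $s\in\GL(V)$ \emph{finitary} if $s-1$ has finite rank. The finitary maps
form a normal subgroup of $\GaL(V)$ which meets $\RL(V)$ trivially. We
therefore identify them with their images in $G$.

For a vector $v$ and a functional $\f$ with $\f(v)=0$, put
$$
t(v,\f)\colon x\mapsto x+\f(x)v .
$$
If $v\ne0$ and $\f\ne0$, this is a \emph{transvection}, with line $\str v$ and
hyperplane $\ker\f$. The transvections are the maps $1+f$ with $f$ nilpotent
of rank one. They form one conjugacy class in $\GL(V)$, and also in
$\GaL(V)$. We have
\begin{equation}\label{add}
t(v,\f)\,t(v,\psi)=t(v,\f+\psi),\qquad t(v,\f)\,t(w,\f)=t(v+w,\f).
\end{equation}

\begin{Lem}\label{rules}
Let $s=1+f\in\GL(V)$ and $\f(v)=0$.

{\rm (a)} If $fv=0$, then $[s^{-1},t(v,\f)]=t(v,\f f)$.

{\rm (b)} If $\f f=0$, then $[s,t(v,\f)]=t(fv,\f)$.

{\rm (c)} The maps $t(v,\f)$ and $t(w,\psi)$ commute if $\f(w)=\psi(v)=0$.
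When both are transvections, the converse holds.
\end{Lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{add} and
$s\,t(v,\f)s^{-1}=t(sv,\f s^{-1})$. In (c), the two products differ by the map
$x\mapsto\psi(x)\f(w)v-\f(x)\psi(v)w$. If both factors are transvections and,
say, $\f(w)\ne0$, then $v,w$ are independent and this map is non-zero.
\end{proof}

\begin{Lem}\label{four}
If $g\in\GaL(V)$ is not a radiation, then every transvection is a product of
four $\GL(V)$-conjugates of $g^{\pm1}$.
\end{Lem}

\begin{proof}
Take a transvection $a$ whose line is moved by $g$. Then
$s=[g,a]=(gag^{-1})a^{-1}$ is finitary, and $f=s-1\ne0$. Choose $\f$ with
$\f f\ne0$, and a non-zero $v\in\ker f\cap\ker\f$. By Lemma \ref{rules}(a),
$[s^{-1},t(v,\f)]$ is a transvection. It is a product of four conjugates of
$g^{\pm1}$, and every other transvection is conjugate to it.
\end{proof}

Let $\Sigma$ be the set of those $x\ne1$ in $G$ which, for every $g\ne1$ in
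$G$, are products of four conjugates of $g^{\pm1}$. This set is definable. It
contains all transvections by Lemma \ref{four}. Taking a transvection for $g$,
we see that all its members are finitary.

Let $C(x)$ be the centralizer of $x$ in $G$. Write $s\lhd x$ if the conjugates
of $s$ by elements of $C(x)$ commute with one another.

\begin{Prop}\label{transv}
An element $x\in G$ is a transvection if and only if $x\in\Sigma$ and every
$s\in\Sigma$ with $s\lhd x$ is conjugate to $x$. In particular, the set of
transvections is definable in $G$ without parameters.
\end{Prop}

\begin{proof}
Suppose that $x$ satisfies the condition. The subspace $U=\im(x-1)$ is
non-zero, finite-dimensional and invariant under $C(x)$. Take a transvection
$s$ whose line lies in $U$ and whose hyperplane contains $U$. Its
$C(x)$-conjugates have the same two properties, so they commute by Lemma
\ref{rules}(c). Thus $s\lhd x$, and $x$ is conjugate to $s$.

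Conversely, let $x=t(u,\chi)$ be a transvection, and let $s=1+f\in\Sigma$
satisfy $s\lhd x$. We must show that $s$ is a transvection. The
$C(x)$-conjugates of $s$ generate an abelian group $A$, which contains
$[s^{\pm1},t]$ for every $t\in C(x)$.

Take any functional $\f$ with $\f(u)=0$ and any vector $w$ with $\chi(w)=0$.
The subspace $E=\im f+\str{u,w}$ has finite dimension, while
$\ker f\cap\ker\f\cap\ker\chi$ has finite codimension. Choose $v$ in the
latter but outside $E$, and then a functional $\psi$ with $\psi(E)=0$ and
$\psi(v)=1$. By Lemma \ref{rules}, both $t(v,\f)$ and $t(w,\psi)$ lie in
$C(x)$, and $A$ contains
$$
[s^{-1},t(v,\f)]=t(v,\f f)\qquad\text{and}\qquad[s,t(w,\psi)]=t(fw,\psi).
$$
These two elements commute although $\psi(v)\ne0$, so one of them is trivial.
Both also commute with $s$, so parts (a) and (b) of the lemma, applied once
more, give $t(v,\f f^2)=t(f^2w,\psi)=1$. We have shown that
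$$
(\f f=0\ \text{ or }\ fw=0),\qquad \f f^2=0,\qquad f^2w=0 .
$$

Now $\f$ and $w$ were chosen arbitrarily and independently. So the first
statement gives $\im f\subseteq\str u$ or $\ker\chi\subseteq\ker f$, and $f$
has rank one. The other two give
$\im f^2\subseteq\str u\subseteq\ker\chi\subseteq\ker f^2$, so $f$ is
nilpotent. Hence $s$ is a transvection.
\end{proof}

\section{The reconstruction of the projective space}\label{s2}

\begin{Th}\label{geom}
The lattice $\cP$, together with the action of $G$ on it, is interpretable in
$G$ without parameters.
\end{Th}

We recover first the lines and hyperplanes, then all subspaces, and finally
the direction of inclusion. Let $\Omega$ be the set of all lines and
hyperplanes; these are the two orbits of $G$ on $\Omega$. A line and a
hyperplane are \emph{incident} if the hyperplane contains the line.

\begin{Lem}\label{omega}
The set $\Omega$, with incidence and the action of $G$, is interpretable in
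$G$ without parameters.
\end{Lem}

\begin{proof}
Call transvections $x=t(v,\f)$ and $y=t(w,\psi)$ \emph{adjacent} if $xy$ is a
transvection or $1$. This holds exactly when they have the same line or the
same hyperplane. Indeed, in those cases we can rescale so that $v=w$ or
$\f=\psi$, and use \eqref{add}. Otherwise the kernel of
$xy-1\colon z\mapsto\psi(z)w+\f(yz)v$ is $\ker\f\cap\ker\psi$, of codimension
two.

For $X\in\Omega$, let $T(X)$ be the set of transvections having $X$ as their
line or hyperplane. This set determines $X$. If $x$ has line $N$ and
hyperplane $M$, the set of transvections adjacent to $x$ is
$A_x=T(N)\cup T(M)$. Two transvections $x,y$ therefore share exactly one
member $X$ of $\Omega$ if and only if they are adjacent and $A_x\ne A_y$. In
that case $A_x\cap A_y=T(X)$. Every $X$ arises in this way, so the sets $T(X)$
form a definable family. The group acts on it by conjugation, and distinct
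$X,Y$ are incident if and only if $T(X)$ meets $T(Y)$.
\end{proof}

For a subspace $U$, let $\Omega(U)$ consist of the lines contained in $U$ and
the hyperplanes containing $U$. This set determines $U$, and
$g\Omega(U)=\Omega(gU)$.

\begin{Lem}\label{subsp}
The sets $\Omega(U)$, for $U\in P(V)$, form a definable family.
\end{Lem}

\begin{proof}
Take $g\in G$ and an orbit $O\subset\Omega$, named by any of its members. Let
$Z$ be the set of members of $O$ fixed by $g$. Let $Z'$ be the set of members
of $\Omega\setminus O$ incident with everything in $Z$, and let $Z''$ be the
set of members of $O$ incident with everything in $Z'$. Then
$Z'\cup Z''=\Omega(U)$, where $U$ is the sum of $Z$ if $O$ consists of lines,
and the intersection of $Z$ otherwise.

Every $U$ occurs. There is a linear map $V/U\to U$ which is injective or
surjective. It gives an endomorphism $f$ with $f^2=0$, and with $\ker f=U$ or
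$\im f=U$. The lines fixed by $g=1+f$ are those contained in $\ker f$, and the
fixed hyperplanes are those containing $\im f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
We now have $P(V)$ with the action of $G$. Each orbit $O$ orders $P(V)$ by the
rule $U\le U'\Leftrightarrow\Omega(U)\cap O\subseteq\Omega(U')\cap O$. The
lines give inclusion and the hyperplanes give reverse inclusion. It remains to
find a first order property that tells these two lattice orders apart. With
$\mathbf0$ and $\mathbf1$ denoting the least and greatest elements, we use the
following one.
\begin{quote}
There are $g\in G$ and $U,W\in P(V)$ such that $gW=W\ne\mathbf1$,
$\,U\vee W=\mathbf1$, $\,gU\le U$, and $\mathbf0$ is the only $X\le U$ with
$gX=X$.
\end{quote}

Inclusion has this property. Take a basis $\{b_{\alpha,n}:\alpha<\vk,\
n\in\mathbf Z\}$ and put $gb_{\alpha,n}=b_{\alpha,n+1}$. Let $U$ be spanned by
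the $b_{\alpha,n}$ with $n\ge0$, and let $W$ consist of the vectors whose
coordinates sum to zero. If $gX=X\subseteq U$, then
$X\subseteq\bigcap_n g^nU=0$. The other requirements are clear.

For reverse inclusion the property says that $gW=W\ne0$, $\,U\cap W=0$,
$\,U\subseteq gU$, and $V$ is the only $X\supseteq U$ with $gX=X$. The
increasing union $\bigcup_{n\ge0}g^nU$ is such an $X$, so it equals $V$. But
$g^nU\cap W=g^n(U\cap W)=0$ for every $n$. Hence $W=0$, a contradiction.
\end{proof}

\section{Endomorphisms, vectors and scalars}\label{s3}

\begin{Prop}\label{ring}
$\Thy(\cP)\ge\Thy(\cE)\ge\Thy(\fV,\End)$.
\end{Prop}

\begin{proof}
A \emph{frame} is a tuple of subspaces $W_1,W_2,W_3,E_{12},E_{23}$ such that
$V=W_1\oplus W_2\oplus W_3$ and each $E_{ij}$ is a complement of both $W_i$
and $W_j$ in $W_i+W_j$. Being a frame is first order in $\cP$, and frames
exist because $V\cong V^3$. Given one, we may write $V=W^3$ with $W\cong V$,
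so that the $W_i$ are the three summands, $E_{12}=\{(x,-x,0):x\in W\}$ and
$E_{23}=\{(0,x,-x):x\in W\}$.

For an endomorphism $f$ of $W$ and $i<j$, let $\Gamma_{ij}(f)$ be the subspace
of triples having some $x$ in place $i$, the vector $-fx$ in place $j$, and
$0$ in the remaining place. Then $\Gamma_{ij}$ is a bijection from $\End(W)$
onto the definable set of complements of $W_j$ in $W_i+W_j$. Also
$\Gamma_{12}(1)=E_{12}$ and $\Gamma_{23}(1)=E_{23}$. Direct computation gives
\begin{align*}
\Gamma_{13}(gf)&=\bigl(\Gamma_{12}(f)+\Gamma_{23}(g)\bigr)\cap(W_1+W_3),\\
\Gamma_{12}(f+g)&=\Bigl(\bigl((\Gamma_{12}(f)+W_3)\cap(\Gamma_{13}(g)+W_2)\bigr)
+E_{23}\Bigr)\cap(W_1+W_2);
\end{align*}
in the second line the inner intersection is $\{(x,-fx,-gx):x\in W\}$. Putting
$g=1$ or $f=1$ in the first line shows that the bijections
$\Gamma_{12}(f)\mapsto\Gamma_{13}(f)$ and
$\Gamma_{23}(g)\mapsto\Gamma_{13}(g)$ are definable. The two lines then define
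product and sum on the subspaces $\Gamma_{12}(f)$. This interprets the
endomorphism ring of $W$, which is isomorphic to $\cE$.

In $\cE$, take as a parameter a non-zero idempotent $e$ which is not a sum of
two non-zero orthogonal idempotents. Its image is a line $\str a$. The map
$f\mapsto fa$ is an additive bijection $\cE e\to V$, and it turns left
multiplication into the action of $\cE$ on $V$. The ring $e\cE e$ consists of
elements $d_\lambda$, one for each $\lambda\in D$, determined by
$d_\lambda a=\lambda a$. They satisfy
$$
d_\lambda+d_\mu=d_{\lambda+\mu},\qquad d_\mu d_\lambda=d_{\lambda\mu},\qquad
(fd_\lambda)a=\lambda(fa).
$$
So $\cE e$ and $e\cE e$ interpret $\fV$, with all its endomorphisms.
\end{proof}

\section{Recovering the dimension}\label{s4}

\begin{Th}\label{second}
If $D$ satisfies $(*)$, then
$\Thy(\fV,\End)\ge\Thy(\str{\vk,D},\LII(\vk^+))$.
\end{Th}

We work in $\fV$ with quantifiers over endomorphisms. We can also quantify
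over subspaces, as images of endomorphisms. A subspace is isomorphic to $V$ if
and only if it is the image of an injective endomorphism.

For endomorphisms $p,q$ and vectors $u,v$, write
$$
(p,u)\to(q,v)\quad\Longleftrightarrow\quad
(\exists f\in\End(V))\,(fp=qf\ \ \&\ \ fu=v).
$$
When $p$ is fixed, $u\pr v$ will mean $(p,u)\to(p,v)$. This is a preorder, and
for each $u$ the set $\{v:u\pr v\}$ is an additive subgroup of $V$. Given a
subspace $L$, call the classes of non-zero vectors of $L$ under
$u\pr v\pr u$ the \emph{levels} of $L$. The pair $(p,L)$ is a \emph{scale} if
\begin{itemize}
\item[(S1)] any two vectors of $L$ are comparable, and $u\pr\lambda u$ for all
$u\in L$ and $\lambda\in D$;
\item[(S2)] every subspace of $L$ which meets all levels is isomorphic to $V$.
\end{itemize}
Being a scale is a definable property.

\begin{Lem}\label{exist}
Scales exist.
\end{Lem}

\begin{proof}
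There are $\vk$ non-empty, finite, strictly decreasing sequences of ordinals
below $\vk$. Regard them as a basis of $V$. Let $p$ delete the last entry of a
sequence, and send the sequences of length one to $0$. Let $L$ be spanned by
the sequences $(\alpha)$ of length one. For non-zero $u\in L$, let $m(u)$ be
the least $\alpha$ such that $(\alpha)$ occurs in $u$. We claim that, for
non-zero $u,v\in L$,
\begin{equation}\label{height}
u\pr v\quad\Longleftrightarrow\quad m(u)\le m(v).
\end{equation}

Let $V^\alpha$ be spanned by the sequences whose last entry is at least
$\alpha$. A sequence can be extended by $\alpha$ exactly when its last entry
exceeds $\alpha$. Hence
$$
V^0=V,\qquad V^{\alpha+1}=pV^\alpha,\qquad
V^\delta=\bigcap_{\alpha<\delta}V^\alpha\quad\text{for limit }\delta .
$$
By induction, an endomorphism commuting with $p$ maps every $V^\alpha$ into
itself. This proves the implication from left to right.

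Now let $\alpha=m(u)\le m(v)$. Let $\lambda$ be the coefficient of $(\alpha)$
in $u$, and write $v=\sum_{\beta\ge\alpha}\mu_\beta\,(\beta)$. Define $f$ on
the sequences beginning with $\alpha$ by
$$
f(\alpha,\alpha_1,\dots,\alpha_n)=
\sum_{\beta\ge\alpha}\lambda^{-1}\mu_\beta\,(\beta,\alpha_1,\dots,\alpha_n)
\qquad(n\ge0),
$$
and let $f$ vanish on all other sequences. The sequences on the right are
strictly decreasing because $\beta\ge\alpha$. Then $fp=pf$ and $fu=v$, which
proves \eqref{height}.

Condition (S1) follows. A subspace meeting all levels contains $\vk$ vectors
with distinct values of $m$. These are independent, so (S2) holds too.
\end{proof}

Now let $(p,L)$ be \emph{any} scale. Its levels form an interpretable set $I$,
linearly ordered by $\pr$. Write $\nu(v)$ for the level of a non-zero
$v\in L$, and choose a vector $b_i$ in each level $i$. The choice need not be
definable.

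\begin{Lem}\label{min}
Let $v=\sum_{i\in F}\lambda_ib_i$, where $F\subseteq I$ is finite and
non-empty and all $\lambda_i\ne0$. Then $v\ne0$ and $\nu(v)=\min F$.
Consequently, the $b_i$ are independent and $|I|=\vk$.
\end{Lem}

\begin{proof}
By (S1), the sets $L_u=\{x\in L:u\pr x\}$, for $u\in L$, are subspaces. Let
$k=\min F$. Every term of the sum lies in $L_{b_k}$, so $b_k\pr v$. If
$F=\{k\}$, we are done by (S1). Otherwise let $j$ be the next element of $F$.
The subspace $L_{b_j}$ contains every term except $\lambda_kb_k$, so it does
not contain $v$. Thus $v\ne0$ and, by comparability, $v\pr b_j$. Now $L_v$
contains $v$ and all the other terms, so it contains $b_k$. Hence $\nu(v)=k$.
Finally, (S2) applied to the span of the $b_i$ gives $|I|=\vk$.
\end{proof}

\begin{Lem}\label{code}
{\rm (a)} There is one formula which, with suitable parameters, defines any
given partial function from $I$ to $I$.

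{\rm (b)} If $D$ satisfies $(*)$, the same holds for partial functions from
$I$ to $D$.
\end{Lem}

\begin{proof}
Let $h$ be the function and $J$ its domain. In both parts one parameter is the
span $K$ of the $b_i$ with $i\in J$. By Lemma \ref{min}, $J$ is the set of
levels of the non-zero vectors of $K$. Below, such a vector is written as
$v=\sum_{j\in F}\lambda_jb_j$ with all $\lambda_j\ne0$. Note that
$\nu(v)\in F$.

(a) Fix an isomorphism of $V$ with the direct sum of $I$ copies of $V$. Let
$q$ be the endomorphism which acts as $p$ on each copy. Let $g$ be an
endomorphism sending $b_j$, for $j\in J$, to the vector $b_{h(j)}$ of the
$j$th copy. The components of $gv$ are then the vectors $\lambda_jb_{h(j)}$,
each in its own copy. Arguing componentwise, we get for non-zero $u\in L$
$$
(p,u)\to(q,gv)\quad\Longleftrightarrow\quad
\nu(u)\le h(j)\ \text{ for all }j\in F .
$$
If $\nu(v)=i$, the right side implies $\nu(u)\le h(i)$. Equality is attained
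for $v=b_i$ and $u=b_{h(i)}$. So, for $i\in J$,
$$
h(i)=\max\{\nu(u): (p,u)\to(q,gv)\text{ for some $v\in K$ of level $i$}\}.
$$

(b) By $(*)$ there is a map $c\colon D\to D$ taking distinct elements to
non-conjugate elements. Choose a non-zero vector $a$ and endomorphisms
$d,\varepsilon,\eta$ such that
$$
db_j=c(h(j))\,b_j,\qquad\varepsilon b_j=a,\qquad\eta b_j=h(j)\,a
\qquad(j\in J).
$$
We claim that $h(i)=\lambda$ if and only if some $v\in K$ of level $i$
satisfies
$$
dv\in\str v,\qquad\varepsilon v=a,\qquad\eta v=\lambda a .
$$
If $h(i)=\lambda$, take $v=b_i$. Conversely, $dv=\mu v$ gives
$c(h(j))=\lambda_j^{-1}\mu\lambda_j$ for all $j\in F$. So $h$ is constant on
$F$, with value $h(i)$. The equation $\varepsilon v=a$ gives
$\sum\lambda_j=1$. Hence $\eta v=\sum\lambda_jh(i)a=h(i)a$, and
$\lambda=h(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Take a scale as the parameter. By Lemma \ref{min}, the structure $\str{I,D}$,
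with the order on $I$ forgotten, is isomorphic to $\str{\vk,D}$. Combining the
two parts of Lemma \ref{code}, we get one formula whose instances include all
partial functions from $I$ to the disjoint union $I\sqcup D$. The parameters
for which an instance is such a function form a definable set. So we can
quantify over exactly these functions. Finally, the $n$-ary relations of power
$\le\vk$ on $I\sqcup D$ are exactly the sets
$$
\{(h_1(i),\dots,h_n(i)):i\in J\},
$$
where $h_1,\dots,h_n$ are such functions with a common domain $J$.
\end{proof}

\section{Mutual interpretability}\label{s5}

\begin{Th}[Tolstykh]\label{main}
Let $D$ satisfy $(*)$. Uniformly in $\vk$ and $D$, each of the following
theories syntactically interprets all the others:
\begin{gather*}
\Thy(\cP),\quad\Thy(\cE),\quad
\Thy(H(V))\ \text{ for }H=\GL,\ \PGL,\ \End,\ \PEnd,\\
\Thy(\fV,\Sub),\quad\Thy(\fV,\End),\quad\Thy(\fV,\Mon(\vk^+)),\\
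\Thy(\fV,\LII(\vk^+)),\quad\Thy(\str{\vk,D},\LII(\vk^+)).
\end{gather*}
\end{Th}

\begin{proof}
The semi-group $\End(V)$ is a reduct of $\cE$. From it we obtain $\GL(V)$ by
taking units, and $\PEnd(V)$ by factoring out the central units. The group
$\PGL(V)$ is both the central quotient of $\GL(V)$ and the group of units of
$\PEnd(V)$. With Theorem \ref{geom} and Proposition \ref{ring}, this gives for
each $H$
\begin{equation}\label{cycle}
\Thy(\cE)\ge\Thy(H(V))\ge\Thy(\PGL(V))\ge\Thy(\cP)\ge\Thy(\cE).
\end{equation}
The remaining theories lie on the cycle
\begin{align*}
\Thy(\cP)&\ge\Thy(\fV,\End)\ge\Thy(\str{\vk,D},\LII(\vk^+))
\ge\Thy(\fV,\LII(\vk^+))\\
&\ge\Thy(\fV,\Mon(\vk^+))\ge\Thy(\fV,\Sub)\ge\Thy(\cP).
\end{align*}
Its first two steps are Proposition \ref{ring} and Theorem \ref{second}. The
fourth and sixth are trivial.

For the third step, represent vectors by functions $\vk\to D$ of finite
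support. A subset of $\vk$ is finite if and only if each of its injections
into itself is onto, and this can be said in $\LII(\vk^+)$. A family of
vectors indexed by $J\subseteq\vk$ is then a function $J\times\vk\to D$ whose
rows have finite support. A relation of power $\le\vk$ on $\fV$ is enumerated
by finitely many indexed families of vectors and scalars.

For the fifth step, represent a subspace by a spanning set $A$ of power
$\le\vk$. A vector $v$ lies in $\str A$ if and only if there is a set
$K\subseteq D$ of power $\le\vk$ with the following property: $v$ belongs to
every set $B\subseteq V$ of power $\le\vk$ such that $0\in B$ and
$B+KA\subseteq B$. Indeed, the least such $B$ consists of the finite sums of
elements of $KA$.
\end{proof}

\noindent{\bf Remark.} Condition $(*)$ was used only in Lemma \ref{code}(b).
For every division ring, therefore, the theories in \eqref{cycle} are mutually
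interpretable. By Lemma \ref{code}(a), they all interpret the full second
order theory of the set $\vk$.

\begin{Th}[Tolstykh]\label{semi}
Let $D$ satisfy $(*)$. Uniformly in $\vk$ and $D$,
$$
\Thy(\str{\vk,D},\cL(\vk^+))\ge\Thy(\GaL(V))\ge\Thy(\PGaL(V))
\ge\Thy(\str{\vk,D},\cL(\vk^+)).
$$
\end{Th}

\begin{proof}
Represent $V$ as in the preceding proof, with its standard basis
$(x_\alpha)_{\alpha<\vk}$. A semi-linear map is given by an automorphism
$\sigma$ of $D$ and the family $(y_\alpha)$ of images of the basis vectors.
Its graph consists of the finite sums of pairs
$(\lambda x_\alpha,\sigma(\lambda)y_\alpha)$. This graph is definable in the
same way as $\str A$ was, using binary relations in place of the sets $B$. So
bijectivity and composition are definable, which proves the first inequality.

For the second we define $\RL(V)$ in $\GaL(V)$. An element $g$ is a radiation
if and only if the products of at most sixteen conjugates of $g^{\pm1}$
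include at most one involution. Indeed, $\RL(V)$ is normal and $D^*$ has at
most one involution. If $g\notin\RL(V)$, then by Lemma \ref{four} these
products include all products of at most four transvections, and among those
are many involutions. In characteristic $2$, take the transvections
themselves. Otherwise take $(t(v,\f)t(w,\psi))^2$ with $\f(w)=1$ and
$\psi(v)=-2$. It acts as $-1$ on the plane $\str{v,w}$ and as $1$ on the
complement $\ker\f\cap\ker\psi$.

For the third, let $G=\PGaL(V)$. Theorem \ref{geom}, Proposition \ref{ring}
and Theorem \ref{second} interpret $\str{\vk,D}$ in $G$, with all its
relations of power $\le\vk$. The copy of $D$ consists of the subspaces
$\Gamma_{12}(d_\lambda)$. It is defined in $\cP$ from a frame and from
$\Gamma_{12}(e)$, where $e$ is an idempotent of rank one on $W$. The
stabilizer in $G$ of these six subspaces thus acts definably on that copy by
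automorphisms. Every automorphism $\sigma$ of $D$ is induced in this way. To
see this, choose a basis of $W$ consisting of the vector $a\in\im e$ and a
basis of $\ker e$, and apply $\sigma$ to all coordinates in $W^3$. This map
fixes the six subspaces and sends $\Gamma_{12}(d_\lambda)$ to
$\Gamma_{12}(d_{\sigma(\lambda)})$. So quantifying over the stabilizer
interprets the quantifier over automorphisms of $D$.
\end{proof}

Since the translations are uniform, Tolstykh's answer to Felgner's question
follows.

\begin{Cor}
For $k=1,2$, let $V_k$ have infinite dimension $\vk_k$ over a division ring
$D_k$ satisfying $(*)$. For $H=\GL$, $\PGL$, $\End$ or $\PEnd$, we have
$H(V_1)\equiv H(V_2)$ if and only if
$$
\Thy(\str{\vk_1,D_1},\LII(\vk_1^+))=\Thy(\str{\vk_2,D_2},\LII(\vk_2^+)).
$$
For $H=\GaL$ or $\PGaL$, the same holds with $\cL$ in place of $\LII$.
\end{Cor}

\end{document}
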